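\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\diag{\mathop{\rm diag}}
\def\scri{{\cal I}^+}

\begin{document}

\title{\bf The global structure of boost-rotation-symmetric space-times
with rotating and charged sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Accelerating and rotating black holes of type D can be put in
boost-rotation-symmetric form, but a general theory of space-times of this
form has been limited to non-rotating vacuum fields. Here, the global
extension is obtained for every boost-rotation-symmetric Einstein--Maxwell
field with an analytic acceleration horizon, whatever its sources. The field
beyond the horizon is expressed as a nonlinear mean value of four free
functions on the horizon, and it never becomes singular. If these functions
are regular at infinity, this region is also future causally geodesically
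complete, and has an analytic null infinity with complete generators and a
regular timelike infinity. No smallness is assumed, and cosmic and Misner
strings are permitted. The conditions are verified for the accelerating
Kerr--Newman--NUT black holes.
\end{abstract}

\section{Introduction}

The Pleba\'nski--Demia\'nski family \cite{PD} contains black holes in uniform
acceleration. These have a boost and a rotational Killing vector, and the
boost is essentially the only further symmetry that an axisymmetric,
asymptotically flat and radiating space-time can have \cite{BS84,BP98}. Null
infinity was constructed for the $C$-metric by Ashtekar and Dray \cite{AD}.
Bi\v{c}\'ak and Schmidt \cite{BS89} then gave a general theory for vacuum
solutions whose Killing vectors are hypersurface orthogonal, including their
null and timelike infinities. That theory depends on the fact that one metric
function then satisfies the flat wave equation.

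When the sources rotate or are charged, the equations are nonlinear and much
less is known. Following Bonnor \cite{Bonnor}, Bi\v{c}\'ak and Pravda
\cite{BP99} put the spinning $C$-metric in boost-rotation-symmetric form.
Griffiths and Podolsk\'y \cite{GP} did this for the accelerating
Kerr--Newman--NUT solutions, and so showed that they contain two causally
separated black holes. They found the metric functions to be continuous
across the acceleration horizon and, for zero NUT parameter, to have flat
limits at spatial infinity. Later work has given better parametrisations and
conformal diagrams for this family \cite{PV,OPA,Hong}. For general spinning
vacuum solutions, Pravdov\'a and Pravda \cite{PP} derived regularity
conditions and news functions. However, they assumed that the solution exists
out to null infinity and has an expansion there.

The aim here is to prove these global properties for general rotating and
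charged sources, without using any explicit solution. First, the free data on
the acceleration horizon are identified. Next, they are encoded in a positive
matrix on a plane, whose factorisation on circles gives the field everywhere
beyond the horizon. The M\"obius invariance of this factorisation is then
used to construct null and timelike infinity and to prove completeness.
Finally, the Pleba\'nski--Demia\'nski black holes are shown to be included,
with any NUT parameter.

The solution of the Ernst equations by matrix factorisation is an old idea
\cite{HE,Ward,BM,WM}, reviewed in \cite{CC}. It was applied to cylindrical
waves by Woodhouse \cite{Wood}, and Hennig and Ansorg \cite{HA} used soliton
methods to continue fields through compact black hole horizons. The
coordinates used below at infinity are adapted from \cite{BS89}. The new
ingredient is a matrix that remains regular and positive where the axis meets
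the horizon, together with its control at infinity.

\section{The general boost-rotation-symmetric form}

Let the Killing vectors be $\xi=\partial_\phi$ and
$\chi=z\partial_t+t\partial_z$, and put $A=\rho^2$, $B=t^2-z^2$. For $t>|z|$,
write $t=\tau\cosh\eta$, $z=\tau\sinh\eta$. With signature $(-+++)$, the
metric is
\begin{equation}
\d s^2=\rho^2e^{2f}(\d\phi+w\,\d\eta)^2+\tau^2e^{-2f}\d\eta^2
+e^{2\nu}(\d\rho^2-\d\tau^2),
\label{metric}
\end{equation}
where $f$, $w$ and $\nu$ depend on $A$ and $B$. Expressed in $t$ and $z$,
this also applies for $B<0$. There it is the stationary
Weyl--Lewis--Papapetrou metric, with Weyl coordinates $\sqrt{-AB}$ and
$-\frac12(A+B)$. The Maxwell field is described by a complex potential
$\psi(A,B)$, whose gradient is the contraction of $\xi$ with $F+i{*F}$.
Conversely, $F+i{*F}$ is a constant linear combination of
$(\d\phi+w\,\d\eta)\wedge\d\psi$ and its dual.

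Put $u=\tau-\rho$, $v=\tau+\rho$, $R=\rho\tau$ and $X=\rho^2e^{2f}$. With a
suitable orientation, the Einstein--Maxwell equations take the following
standard form \cite{Ernst,Mazur,ES}. There is a real potential $Y$ for which
$\Theta=\d Y-2\,{\rm Im}(\bar\psi\,\d\psi)$ satisfies
\begin{equation}
w_{,u}=-RX^{-2}\,\Theta_u,\qquad w_{,v}=RX^{-2}\,\Theta_v .
\label{weq}
\end{equation}
The matrix
\begin{equation}
\Phi=N\diag(X^{-1},1,X)\,N^*,\qquad
N=\begin{pmatrix}1&0&0\\ \sqrt2\,\psi&1&0\\
|\psi|^2+iY&\sqrt2\,\bar\psi&1\end{pmatrix}
\label{Phi}
\end{equation}
obeys the Ernst equations
\begin{equation}
(R\,\Phi_{,u}\Phi^{-1})_{,v}+(R\,\Phi_{,v}\Phi^{-1})_{,u}=0 .
\label{ernst}
\end{equation}
Finally, in terms of the quadratic form
$q=4\,\d f^2+X^{-2}\Theta^2+4X^{-1}|\d\psi|^2$,
\begin{equation}
u\,\nu_{,u}=v\,f_{,u}-\tfrac12R\,q_{uu},\qquad
v\,\nu_{,v}=u\,f_{,v}+\tfrac12R\,q_{vv}.
\label{nueq}
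\end{equation}
The integrability conditions for (\ref{weq}) and (\ref{nueq}) follow from
(\ref{ernst}). By the uniqueness of the triangular decomposition, the
matrices (\ref{Phi}) with $X>0$ are precisely the positive-definite Hermitian
solutions of $\Phi=E\Phi^{-1}E$, where $E$ is antidiagonal with entries
$(1,-1,1)$.

A solution will be said to have a {\em regular acceleration horizon} if $f$,
$w$, $\nu$ and $\psi$ are analytic in $(A,B)$ near the half-line $B=0$,
$A\ge0$, and
\begin{equation}
\nu=f,\ \ \psi=0\quad\hbox{on }A=0,\qquad\quad
\nu=-f,\ \ w=0\quad\hbox{on }B=0 .
\label{reg}
\end{equation}
These are the usual axis and horizon conditions \cite{BS89,PP}. With
$\mu=\rho^2\d\phi$, $\beta=t\,\d z-z\,\d t$ and the Minkowski metric
$\d s_0^2$, the line element is
\begin{equation}
\d s^2=e^{2\nu}\d s_0^2+\frac{e^{2f}-e^{2\nu}}{A}\,\mu^2
+\frac{2e^{2f}w}{B}\,\mu\beta
+\left(\frac{e^{-2f}-e^{2\nu}}{B}+\frac{Ae^{2f}w^2}{B^2}\right)\beta^2 .
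\label{cart}
\end{equation}
Thus (\ref{reg}) makes the metric and $F$ analytic in the Cartesian
coordinates $(t,z,\rho\cos\phi,\rho\sin\phi)$, and the metric has determinant
$-e^{4\nu}$. Only the part of the axis that crosses the horizon is required
to be regular. Nothing is assumed about the sources in $B<0$.

Equations (\ref{weq}) can be written as
\begin{equation}
\Theta_A=Ae^{4f}w_{,B},\qquad \Theta_B=A^2e^{4f}w_{,A}/B ,
\label{ThetaAB}
\end{equation}
so $Y$ may be taken to be divisible by $A^2$. The values $f_0$, $\psi_0$,
$Y_0$ of $f$, $\psi$, $Y$ on $B=0$ will be called the {\em horizon data}.
They satisfy
\begin{equation}
f_0/A,\quad\psi_0/A,\quad Y_0/A^2\quad\hbox{are analytic for }0\le A<\infty .
\label{data}
\end{equation}
The data will be called {\em regular at infinity} if, in addition,
\begin{equation}
f_0,\quad\psi_0,\quad Y_0/A\quad\hbox{are analytic functions of $1/A$ at }A=\infty .
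\label{inf}
\end{equation}
Let $b>0$ and $c$ be the limits of $e^{2f_0}$ and $Y_0/A$. The leading terms
of the data are then those of
\begin{equation}
X=b\rho^2+b^{-1}c^2\tau^2,\qquad Y=c(\rho^2-\tau^2),\qquad\psi=0,\qquad
\nu={\rm const}.
\label{flat}
\end{equation}
This is flat space, with $\xi$ taken to be $b^{1/2}$ times a rotation plus
$cb^{-1/2}$ times a boost. Hence $b\ne1$ corresponds to a cosmic string
extending to infinity, and $c\ne0$ to a Misner string.

The following will be established.

\medskip\noindent{\bf Theorem.} {\em Let $f_0$, $\psi_0$ and $Y_0$ be any
functions satisfying (\ref{data}).
\begin{enumerate}
\item[(i)] Near $B=0$, there is exactly one solution with a regular
acceleration horizon and these data. It extends analytically to the whole of
$B\ge0$. The regions $t>|z|$ and $t<-|z|$ are globally hyperbolic, and no
causal curve joins the two stationary regions $z>|t|$ and $z<-|t|$.
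\end{enumerate}
If the data also satisfy (\ref{inf}), the region $t>|z|$ has the following
properties, and $t<-|z|$ has their time reverses.
\begin{enumerate}
\item[(ii)] The conformal metric and the Maxwell field extend analytically to
a null infinity $\scri\simeq\mathbb R^2\times S^1$, whose generators are
complete.
\item[(iii)] Two further generators can be added to the part $u>0$ of
$\scri$, giving a cone with spherical sections. The conformal metric and the
Maxwell field are analytic on the whole cone, including its vertex $i^+$.
\item[(iv)] Every causal geodesic is future complete.
\end{enumerate}}

\noindent
Since $(t,z)\to(-t,-z)$ is an isometry, only $t>|z|$ needs to be considered.

\section{Extending the field beyond the horizon}
\label{ext}

\subsection{A matrix mean value}

Let $G$ be a positive-definite Hermitian matrix function on the unit circle
with an absolutely convergent Fourier series. It is a classical result
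\cite{GK} that $G=HH^*$, where $H$ and $H^{-1}$ are absolutely convergent
power series on the disc $|\lambda|\le1$, and that $H$ is unique up to a
constant unitary factor on the right. When $G$ is real-analytic, as it will
be here, the relation $H=G(H^*)^{-1}$ continues $H$ holomorphically across
the circle. We write
$$\langle G\rangle(\lambda)=H(\lambda)H(\lambda)^*,\qquad|\lambda|\le1 .$$
This has the following properties.
\begin{enumerate}
\item[(a)] It is invariant under M\"obius maps of the disc, and so is defined
for any disc in the Riemann sphere. On the boundary it equals $G$.
\item[(b)] $\langle UGU^*\rangle=U\langle G\rangle U^*$ if $U$ is holomorphic
and invertible on the closed disc.
\item[(c)] Let $G$ be jointly analytic in $\lambda$ and some real parameters,
and normalise $H(0)$ to be positive definite. Then $H$ is jointly analytic in
the parameters and in $\lambda$, up to and including $|\lambda|=1$.
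\end{enumerate}
Properties (a) and (b) follow from uniqueness. For (c), let $H_0$ be the
factor at a given parameter value. For small $\delta>0$, the matrix
$H_0^{-1}G(H_0^*)^{-1}$ is an analytic function of nearby parameters with
values in the Banach algebra of Laurent series with norm
$\sum|a_j|(1+\delta)^{|j|}$. It equals $1$ at the given value. Consider the
map $Z\mapsto(1+Z)(1+Z)^*$, from power series with $Z(0)$ Hermitian to
Laurent series that are Hermitian on the circle. Its derivative at $Z=0$ is
the isomorphism $Z\mapsto Z+Z^*$. The analytic inverse function theorem
therefore gives a factor $H_0(1+Z)$. This can be normalised by a unitary
matrix that is analytic in the parameters.

\subsection{The potentials}

Let $\Phi_0(A)$ be the matrix (\ref{Phi}) formed from the horizon data. It is
singular at $A=0$. To remove the singularity, put $A=|\zeta|^2$ with $\zeta$
complex, and define $G$ by
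\begin{equation}
\Phi_0(|\zeta|^2)=D(\zeta)\,G(\zeta)\,D(\zeta)^*,\qquad
D(\zeta)=\diag(\zeta^{-1},1,\zeta).
\label{G}
\end{equation}
Then $G=n\diag(e^{-2f_0},1,e^{2f_0})\,n^*$, where $n$ is lower triangular
with unit diagonal and
$$n_{21}=\sqrt2\,\psi_0/\zeta,\qquad n_{32}=\sqrt2\,\bar\psi_0/\zeta,\qquad
n_{31}=(|\psi_0|^2+iY_0)/\zeta^2 .$$
By (\ref{data}), $G$ is real-analytic and positive definite on the entire
plane, including $\zeta=0$. It also satisfies
\begin{equation}
G(e^{i\theta}\zeta)=D(e^{-i\theta})\,G(\zeta)\,D(e^{i\theta}),\qquad
G(\bar\zeta)=E\,G(\zeta)^{-1}E .
\label{sym}
\end{equation}
We will show that the required solution is
\begin{equation}
\Phi=D(\rho)\,M\,D(\rho),\qquad
M=\langle G\rangle\ \hbox{at the centre of the disc}\ |\zeta-\rho|\le\tau .
\label{mean}
\end{equation}
For a static vacuum field, this says that $f$ is the average of $f_0$ over
the circle.

Write $\zeta=\rho+\tau\lambda$ and $G=HH^*$. By (c), $M$ is analytic for all
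real $\rho$ and $\tau$. It is even in $\tau$, and equals $G(\rho)$ at
$\tau=0$. By the second relation in (\ref{sym}),
$E[H(\bar\lambda)^*]^{-1}E$ is another holomorphic factor of $G$. Hence
$M=EM^{-1}E$, and $\Phi$ has the form (\ref{Phi}).

The triangular decomposition of $M$ has the entries $e^{\pm2f}$,
$\sqrt2\,\psi/\rho$ and $(|\psi|^2+iY)/\rho^2$. Now allow the centre to be a
complex number $\zeta_0$. By (\ref{sym}), under
$\zeta_0\to e^{i\theta}\zeta_0$ these entries are multiplied by $1$,
$e^{-i\theta}$ and $e^{-2i\theta}$. They are therefore $1$, $\bar\zeta_0$ and
$\bar\zeta_0^{\,2}$ times analytic functions of $|\zeta_0|^2$ and $\tau^2$.
Thus
\begin{equation}
f,\quad\psi/A,\quad Y/A^2\quad\hbox{are analytic in $(A,B)$ for all }A,B\ge0,
\label{anal}
\end{equation}
and they take the prescribed values on $B=0$.

To verify (\ref{ernst}), it suffices to take $\rho,\tau>0$ with
$\rho\ne\tau$. Introduce
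$$L_v=\partial_v+\frac{R_{,v}}{R}\,\frac{1+\lambda}{1-\lambda}\,\lambda\partial_\lambda,
\qquad
L_u=\partial_u+\frac{R_{,u}}{R}\,\frac{1-\lambda}{1+\lambda}\,\lambda\partial_\lambda .$$
On $|\lambda|=1$, these are real vector fields tangent to the circle. Since
$R=\frac14(v^2-u^2)$, we find
\begin{equation}
\frac{L_v\zeta}{\zeta}=\frac1{2\rho}\,\frac{1+\lambda}{1-\lambda},\qquad
\frac{L_u\zeta}{\zeta}=-\frac1{2\rho}\,\frac{1-\lambda}{1+\lambda}.
\label{Lzeta}
\end{equation}
These are imaginary on the circle, so $L_u$ and $L_v$ annihilate $|\zeta|^2$
there. Put $\Psi=D(\zeta)H$, so that $\Psi\Psi^*=\Phi_0(|\zeta|^2)$ on the
circle. It follows that
$$W=\Psi^{-1}L_v\Psi=H^{-1}L_vH+\frac{L_v\zeta}{\zeta}\,H^{-1}\diag(-1,0,1)\,H$$
is skew-Hermitian on the circle. By (\ref{Lzeta}), $W$ is holomorphic in the
closed disc except for at most a simple pole at $\lambda=1$. This holds even
when the disc contains $\zeta=0$. By reflection, $W$ is rational, and so
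$$W=W_0+W_1\,\frac{1+\lambda}{1-\lambda},\qquad W_0^*=-W_0,\quad W_1^*=W_1 .$$
Now expand $\Psi=(1+\lambda K+\dots)\Psi_0$, where $\Psi_0\Psi_0^*=\Phi$. The
terms of order $\lambda^0$ in $L_v\Psi=\Psi W$ give
$\Psi_{0,v}=\Psi_0(W_0+W_1)$, and hence
$\Phi_{,v}\Phi^{-1}=2\Psi_0W_1\Psi_0^{-1}$. The terms of order $\lambda$ then
give the first of the equations
$$(RK)_{,v}=R\,\Phi_{,v}\Phi^{-1},\qquad (RK)_{,u}=-R\,\Phi_{,u}\Phi^{-1},$$
and the second follows in the same way from $L_u$. Equating the mixed
derivatives of $RK$ proves (\ref{ernst}).

For uniqueness, write (\ref{ernst}) as
$(B\Phi_{,B}\Phi^{-1})_{,B}=(A\Phi_{,A}\Phi^{-1})_{,A}$ and expand
$\Phi=\sum\Phi_j(A)B^j$ for $A>0$. The coefficient of $B^j$ expresses
$(j+1)^2\Phi_{j+1}$ in terms of $\Phi_0,\dots,\Phi_j$. The data thus determine
$\Phi$, and then (\ref{weq}), (\ref{nueq}) and (\ref{reg}) determine $w$ and
$\nu$.

\subsection{The remaining metric functions}

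By (\ref{anal}), $\Theta/\rho^3$ and $\d\psi/\rho$ are analytic on the whole
$(\rho,\tau)$ plane. Hence $q$ is analytic, and (\ref{weq}) defines a closed
analytic form $\d w$ that vanishes on $\tau=0$.

Equations (\ref{nueq}) appear to be singular on the light cone $u=0$.
However, (\ref{ernst}) is a wave map equation. For
$h=\frac12{\rm tr}(\Phi^{-1}\d\Phi)^2=q-4\,\d f^2+X^{-2}\d X^2$, it implies
$$(R\,h_{uu})_{,v}=-R_{,u}\,h_{uv}=\tfrac12u\,h_{uv}.$$
Thus $Rh_{uu}$ is constant along $u=0$, $v>0$. On this line,
$$Rh_{uu}=\tau/\rho-4\tau f_{,u}+Rq_{uu}=1-2\left(vf_{,u}-\tfrac12Rq_{uu}\right),$$
which tends to $1$ at the origin. The right-hand side of the first equation
in (\ref{nueq}) therefore vanishes on $u=0$, and is divisible by $u$. The
reflection $\rho\to-\rho$ interchanges the two equations, so $\d\nu$ is
analytic everywhere.

The forms $\d w$ and $\d\nu$ are invariant under $\rho\to-\rho$ and
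$\tau\to-\tau$. Taking $w=\nu=0$ at the origin, we obtain analytic functions
of $A$ and $B$. By (\ref{nueq}), $\nu-f$ is constant on $\rho=0$ and $\nu+f$
is constant on $\tau=0$. Hence (\ref{reg}) holds, and (\ref{cart}) is an
analytic solution on a neighbourhood of $B\ge0$.

Along a causal curve in $t>|z|$, we have $|\d\rho|\le|\d\tau|$ and
$\tau|\d\eta|\le e^{f+\nu}|\d\tau|$. The curve thus stays in a compact set
while $\tau$ stays in a compact subinterval of $(0,\infty)$. It follows that
the surfaces of constant $\tau$ are Cauchy surfaces for this region.

The squared norm of $\d(t\pm z)$ is $(t\pm z)^2(e^{2f}-e^{-2\nu})/B$, so the
hypersurfaces $t\pm z=0$ are null. Along a future-directed causal curve,
neither $t+z$ nor $t-z$ can therefore pass from positive to negative values.
One of them would have to do so on a curve joining the two stationary
regions. This completes the proof of (i).

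\section{The asymptotic structure}

We now assume (\ref{inf}). Near infinity it is better to use the opposite
triangular decomposition
$\Phi_0=\tilde N\diag(\tilde X^{-1},1,\tilde X)\tilde N^*$, in which
$\tilde N$ is upper triangular with unit diagonal. With
${\cal E}_0=X_0+|\psi_0|^2+iY_0$ and $X_0=Ae^{2f_0}$,
\begin{equation}
\tilde X=\frac{|{\cal E}_0|^2}{X_0},\qquad
\tilde N_{23}=\overline{\tilde N_{12}}=\frac{\sqrt2\,\psi_0}{{\cal E}_0},\qquad
\tilde N_{13}=\frac{|\psi_0|^2-iY_0}{|{\cal E}_0|^2}.
\label{opp}
\end{equation}
The functions $\tilde X/A$ and $A\tilde N_{jk}$, $j<k$, are analytic at
$A=\infty$. We denote the limits of $\tilde X/A$ and $A\tilde N_{13}$ by
$$e^{2f_*}=\frac{b^2+c^2}{b},\qquad \gamma=-\frac{ic}{b^2+c^2}.$$
In passing to $G$, the entries $\tilde N_{12}$ and $\tilde N_{23}$ are
multiplied by $\zeta$, and $\tilde N_{13}$ by $\zeta^2$. The only term that
is not real-analytic at $\zeta=\infty$ is then $\gamma\zeta/\bar\zeta$ in the
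corner. Let $U(x)$ be the unit matrix with $x$ added in the $(1,3)$ position.
Then
\begin{equation}
G(\zeta)=U(\gamma\zeta/\bar\zeta)\;G_\infty(1/\bar\zeta)\;U(\gamma\zeta/\bar\zeta)^* .
\label{Ginf}
\end{equation}
Here $G_\infty(\sigma)$ is real-analytic and positive definite near
$\sigma=0$, obeys the first relation in (\ref{sym}), and has
$$G_\infty(0)=M_*=\diag(e^{-2f_*},1,e^{2f_*}).$$

\subsection{Null infinity}

Put $s=1/v$, so that $\rho=(1-us)/(2s)$ and $\tau=(1+us)/(2s)$. The disc in
(\ref{mean}) has the diameter $[-u,v]$, and becomes a half-plane at $s=0$. It
is the image of $|\lambda'|\le1$ under
\begin{equation}
\zeta=\frac{(1+\lambda')-u(1-\lambda')}{(1-\lambda')+s(1+\lambda')},
\label{mob}
\end{equation}
and its centre is at $\lambda'=(1-s)/(1+s)$. Define
$\tilde G=U(-\gamma\zeta/\rho)\,G\,U(-\gamma\zeta/\rho)^*$.

This matrix is analytic in $(u,s,\lambda')$ for $|\lambda'|=1$, up to and
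including $s=0$. Where $\zeta$ is finite, this is because
$1/\rho=2s/(1-us)$ is analytic. Near $\zeta=\infty$, it follows from
(\ref{Ginf}) and the equation of the circle,
$\zeta\bar\zeta-\rho(\zeta+\bar\zeta)=uv$, which gives
$$\frac{\zeta}{\bar\zeta}-\frac\zeta\rho=-1-\frac{2u}{1-us}\,\frac1{\bar\zeta}.$$
By (a) and (b), $M=U(\gamma)\langle\tilde G\rangle U(\gamma)^*$ at
$\lambda'=(1-s)/(1+s)$. By (c), this is analytic at $s=0$. The point of
evaluation is then the boundary point $\zeta=\infty$, where
$\tilde G=U(-\gamma)M_*U(-\gamma)^*$. Hence $M=M_*$ on $s=0$.

Let $O(s^j)$ denote $s^j$ times an analytic function of $(u,s)$. We have
shown that $f-f_*$, $\psi/\rho$ and $Y/\rho^2$ are $O(s)$. Consequently
$$\Theta_u=O(s^{-1}),\qquad\Theta_s=O(s^{-2}),\qquad q_{uu}=O(s^2),\qquad
q_{ss}=O(1).$$
Since $RX^{-2}=O(s^2)$, equations (\ref{weq}) show that $\d w$ is analytic.
Equations (\ref{nueq}) become
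$$u\nu_{,u}=s^{-1}f_{,u}-\tfrac12Rq_{uu}=O(1),\qquad
\nu_{,s}=usf_{,s}-\tfrac12Rs^3q_{ss}=O(s).$$
The first expression vanishes on $u=0$ by section~\ref{ext}, so $\nu$ is also
analytic. The conformal metric
\begin{equation}
s^2\d s_{\rm phys}^2=\tfrac14(1-us)^2e^{2f}(\d\phi+w\,\d\eta)^2
+\tfrac14(1+us)^2e^{-2f}\d\eta^2+e^{2\nu}\d u\,\d s ,
\label{conf}
\end{equation}
where $\d s^2_{\rm phys}$ is the line element (\ref{metric}), is thus
analytic and non-degenerate on the null hypersurface $s=0$. This is $\scri$.
The Maxwell field is analytic there because $\psi$ is analytic and the dual
of a 2-form is conformally invariant.

\subsection{Timelike infinity}

Inside the light cone, where $u>0$, introduce the inverted coordinates
$$\hat\rho=\frac{\rho}{uv},\qquad\hat\tau=\frac\tau{uv},\qquad
\hat u=\hat\tau-\hat\rho=\frac1v,\qquad\hat v=\hat\tau+\hat\rho=\frac1u,
\qquad\Delta=\hat u\hat v .$$
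The boundary values $1/\bar\zeta$ now extend to the holomorphic coordinate
$\sigma=\lambda/(\tau+\rho\lambda)$ on the disc, and this vanishes at the
centre. Thus $\zeta/\bar\zeta=\zeta\sigma$ is also holomorphic and vanishes
at the centre. By (b), the factors $U$ in (\ref{Ginf}) drop out, so that for
large $u$
$$M=\langle G_\infty\rangle\ \hbox{at the point $\sigma=0$ of the disc}\
|\sigma+\hat\rho|\le\hat\tau .$$

Consider the normalised factor $H$ of $G_\infty(\sigma_0+\epsilon\lambda')$
for small complex $\sigma_0$ and $\epsilon$. It is analytic by (c). By
uniqueness, it is unchanged under
$(\epsilon,\lambda')\to(e^{i\theta}\epsilon,e^{-i\theta}\lambda')$. Its Taylor
series in $\epsilon$, $\bar\epsilon$ and $\lambda'$ therefore contains only
the monomials $|\epsilon|^{2j}(\epsilon\lambda')^k$. By Cauchy's estimates on
$|\lambda'|=1$, $H$ is then an analytic function of $\sigma_0$,
$|\epsilon|^2$ and $\epsilon\lambda'$ near the origin.

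The point $\sigma=0$ is given by $\epsilon\lambda'=-\sigma_0$. Hence $M$ is
analytic in $\sigma_0$ and $\hat\tau^2$ near the origin, and by (a) it equals
$M_*$ when $|\sigma_0|=\hat\tau$. We apply the rotation argument that led to
(\ref{anal}), put $\sigma_0=-\hat\rho$, and divide by
$\Delta=\hat\tau^2-\hat\rho^2$. This gives
\begin{equation}
f=f_*+\Delta f_1,\qquad\psi=\hat\rho^2\psi_1,\qquad Y=\hat\rho^4Y_1/\Delta,
\label{hat}
\end{equation}
where $f_1$, $\psi_1$ and $Y_1$ are analytic in $\hat\rho^2$ and
$\hat\tau^2$.

In these coordinates $X=\hat\rho^2e^{2f}/\Delta^2$, and (\ref{weq}) and
(\ref{nueq}) give
$$w_{,\hat v}=-\hat\tau\,e^{-4f}\,\frac{\Delta^2\Theta_{\hat v}}{\hat\rho^3},\qquad
\nu_{,\hat v}=\hat v\left(\frac{f_{,\hat v}}{\hat u}
+\frac{\hat\rho\hat\tau}{2}\,\frac{q_{\hat v\hat v}}{\hat u^2}\right).$$
The $\hat u$ derivatives are obtained by the reflection
$\hat\rho\to-\hat\rho$. By (\ref{hat}), the quantities $f_{,\hat v}$,
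$\Delta^2\Theta_{\hat v}/\hat\rho^3$ and $\Delta\psi_{,\hat v}/\hat\rho$ are
analytic and divisible by $\hat u$. Thus $q_{\hat v\hat v}$ is divisible by
$\hat u^2$, and $\d w$ and $\d\nu$ are analytic. They are also invariant
under $\hat\tau\to-\hat\tau$, so $w$ and $\nu$ are analytic in $\hat\rho^2$
and $\hat\tau^2$.

On $\hat\rho=0$ we have $\nu=f$ by (\ref{reg}), so $\nu=f_*$ at the origin.
On $\hat\tau=0$, where $\hat u=-\hat v$, the above equations show that $w$ is
a constant $w_*$ and that $\nu+f=2f_*$. Now put
$$\hat\eta=e^{-2f_*}\eta,\qquad\hat\phi=\phi+w_*\eta,\qquad
(\hat t,\hat z)=-\hat\tau\,(\cosh\hat\eta,\sinh\hat\eta).$$
The metric $e^{-2f_*}\Delta^2\d s^2_{\rm phys}$ then has the form
(\ref{metric}) in the hatted coordinates, with the functions $f-f_*$,
$\nu-f_*$ and $e^{2f_*}(w-w_*)$. These satisfy (\ref{reg}). By (\ref{cart}),
this metric and the Maxwell field are analytic in the hatted Cartesian
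coordinates wherever $\hat\rho^2$ and $\hat t^2-\hat z^2$ are small.

The conformal factor is proportional to
$\Delta=\hat t^2-\hat z^2-\hat\rho^2$, which has a non-degenerate critical
point at the origin. This point is therefore a regular timelike infinity
$i^+$ \cite{Fr}. The region $u>0$ is the interior of its past cone. That cone
consists of the part $u>0$ of $\scri$ and the two generators $\hat\rho=0$,
$\hat t=-|\hat z|$. This proves (iii).

\subsection{Completeness}

On $\scri$, both $f$ and $w$ are independent of $u$. The conformal frame
(\ref{conf}) is thus divergence-free, and the normal is
$2e^{-2\nu}\partial_u$. The generators are complete in the sense of \cite{GH}
if $\nu$ is bounded along them. As $u\to+\infty$, we have seen that
$\nu\to f_*$.

For $u\to-\infty$, put $\kappa=-1/u$ and $s'=-us$. Then $\kappa\zeta$ is
given by (\ref{mob}) with $(u,s)$ replaced by $(-1,s')$, and
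$|\kappa\zeta|\ge1$ on the circle. By (\ref{Ginf}), $\tilde G$ and hence $M$
are analytic in $(\kappa,s')$ near $(0,0)$, with $M=M_*$ on $s'=0$. Moreover
$$u\partial_u=s'\partial_{s'}-\kappa\partial_\kappa,\qquad
\frac{R}{u^2}=\frac{1-s'^2}{4s'^2},\qquad
\frac{u\rho_{,u}}{\rho}=\frac{s'}{1+s'} .$$
Thus $uf_{,u}$ is divisible by $s'$ and $u^2q_{uu}$ by $s'^2$, and
(\ref{nueq}) shows that $u\nu_{,u}$ is analytic in $(\kappa,s')$.

At $\kappa=0$, the matrix $G_\infty$ is replaced by $M_*$. This corresponds
to the data $X_0=bA$, $\psi_0=0$, $Y_0=cA$. The construction and the
uniqueness argument of section~\ref{ext} apply to these data in the region
$\tau<\rho$, where the discs avoid $\zeta=0$. They must give the flat
solution (\ref{flat}), for which $\nu_{,u}=0$. Hence $u\nu_{,u}$ is divisible
by $\kappa$, and $\nu$ has a finite limit as $u\to-\infty$. This completes
the proof of (ii).

Now consider a future-directed causal geodesic in $t>|z|$, whose tangent has
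squared norm $-m^2$. Let $J_\phi$ and $J_\eta$ be its conserved momenta, and
put
$$V=\frac{J_\phi^2}{\rho^2e^{2f}}+\frac{e^{2f}(J_\eta-wJ_\phi)^2}{\tau^2},
\qquad I=e^{2\nu}\dot\tau .$$
If the geodesic meets the axis, then $J_\phi=0$ and $V$ remains regular. The
geodesic equations give
$$e^{2\nu}\dot u\dot v=m^2+V,\qquad
\dot I=\nu_{,\tau}(m^2+V)+\tfrac12V_{,\tau}.$$
Discarding the negative term that comes from differentiating $\tau^{-2}$, we
obtain
$$\dot I\le\Big(|\nu_{,\tau}|+|f_{,\tau}|+\frac{\rho}{2\tau}\,e^{2f}|w_{,\tau}|\Big)\,
e^{2\nu}\dot u\dot v .$$

The geodesic stays in a region $u\ge u_0$, $\tau\ge\tau_0>0$, in which
$\rho/\tau$ is bounded. In the coordinates $\arctan u$ and $\arctan v$, this
region has a compact closure, obtained by adding $i^+$ and part of $\scri$.
We have shown that $f$, $w$ and $\nu$ are analytic on this closure. They are
therefore bounded, and their $\tau$ derivatives are bounded by a multiple of
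$(1+u^2)^{-1}+(1+v^2)^{-1}$. Since $0\le\dot u,\dot v\le2\dot\tau$, there is
a constant $k$ such that
$$\frac{\dot I}{I}\le k\left(\frac{\dot u}{1+u^2}+\frac{\dot v}{1+v^2}\right).$$
Thus $I$ and $\dot\tau$ are bounded. But $\tau$ is unbounded on a
future-inextendible geodesic, because its level sets are Cauchy surfaces. The
affine parameter is therefore unbounded, which proves (iv).

Some condition at infinity is needed for this. When $\rho=0$, the matrix
$D^{-1}\tilde ND$ formed from (\ref{opp}) is a polynomial in $\zeta$ on the
circle, and this polynomial equals $1$ at the centre. For any data,
(\ref{mean}) thus gives
$$e^{2\nu}=e^{2f}=\frac{|{\cal E}_0|^2}{AX_0}\bigg|_{A=\tau^2}
\qquad\hbox{on the axis}.$$
For $f_0=-\log(1+A)$ and $\psi_0=Y_0=0$, the geodesic $\rho=z=0$, $t>0$ has
the finite length $\int_0^\infty(1+\tau^2)^{-1}\d\tau$.

\section{The Pleba\'nski--Demia\'nski black holes}

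With zero cosmological constant and acceleration parameter $\alpha\ne0$, the
family considered in \cite{GP} is
$$\d s^2=\frac1{(1-\alpha pr)^2}\left[
-\frac Q{\varrho^2}(\d\bar\tau-\omega p^2\d\bar\sigma)^2
+\frac P{\varrho^2}(\omega\,\d\bar\tau+r^2\d\bar\sigma)^2
+\varrho^2\Big(\frac{\d p^2}P+\frac{\d r^2}Q\Big)\right].$$
Here $\varrho^2=r^2+\omega^2p^2$, $P(p)$ is a polynomial of degree at most
four, and $Q(r)=-\alpha^2r^4P(y)$ with $y=1/(\alpha r)$. Up to complex
conjugation, $F+i{*F}$ is a constant multiple of
$\d[(\d\bar\tau-ipr\,\d\bar\sigma)/(r+i\omega p)]$.

Let $p_0\ne0$ and $p_1$ be simple roots of $P$, with $P>0$ between them. The
acceleration horizon is at $y=p_0$, that is, at $r=r_0=1/(\alpha p_0)$. The
axis $p=p_1$ crosses it, and the axis $p=p_0$ extends to infinity. In terms
of the rotation parameter $a>0$ and NUT parameter $l$ of \cite{GP}, the roots
are $p_{0,1}=(l\pm a)/\omega$.

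\subsection{The boost-rotation-symmetric form}

Write $P=P_1P_2$ with $P_1(p)=(p_0-p)(p-p_1)$. Then $P_2>0$ on the closed
interval between the roots. For a constant $c_0>0$, define
\begin{equation}
A=c_0\,\frac{P_1(p)P_2(y)}{(y-p)^2},\qquad
B=c_0\,\frac{P_2(p)P_1(y)}{(y-p)^2}.
\label{AB}
\end{equation}
On the horizon, $B=0$ and $B_{,y}\ne0$, while
$A=c_0P_2(p_0)(p-p_1)/(p_0-p)$ ranges over $[0,\infty)$ with $A_{,p}\ne0$.
Thus $A$ and $B$ are analytic coordinates near the horizon.

Let $\hat P_j=P_j(p)+\frac12(y-p)P_j'(p)$, which is symmetric in $p$ and $y$.
It satisfies $\hat P_j^2-P_j(p)P_j(y)=\frac14\delta_j(y-p)^2$, where
$\delta_j$ is the discriminant of the quadratic $P_j$. We have
$$\frac{\d A}{2A}=\frac1{y-p}\left(\frac{\hat P_1\,\d p}{P_1(p)}
-\frac{\hat P_2\,\d y}{P_2(y)}\right),$$
and the same formula holds for $B$ with the indices interchanged. The cross
terms cancel in $\d\rho^2-\d\tau^2=\d A^2/4A-\d B^2/4B$, leaving
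$$\d\rho^2-\d\tau^2=c_0\,
\frac{\delta_1P_2(p)P_2(y)-\delta_2P_1(p)P_1(y)}{4(y-p)^2}
\left(\frac{\d p^2}{P(p)}-\frac{\d y^2}{P(y)}\right).$$
This is a form of Euler's addition theorem for elliptic integrals. Since
$\d r^2/Q=-\d y^2/P(y)$, it gives
$$e^{2\nu}=\frac{4\,(1+\alpha^2\omega^2p^2y^2)}
{\alpha^2c_0\,[\delta_1P_2(p)P_2(y)-\delta_2P_1(p)P_1(y)]}.$$

Take $\xi=c_1(\omega p_1^2\partial_{\bar\tau}+\partial_{\bar\sigma})$ and
$\chi=c_2(r_0^2\partial_{\bar\tau}-\omega\partial_{\bar\sigma})$. Their Gram
determinant is a positive constant times $AB$. The other functions are
\begin{align*}
X&=c_1^2\,\frac{(r^2+\omega^2p_1^2)^2P-\omega^2(p_1^2-p^2)^2Q}
{(1-\alpha pr)^2\varrho^2},\\[4pt]
w&=\frac{c_2\omega}{c_1}\,
\frac{(r_0^2-r^2)(r^2+\omega^2p_1^2)P-(p_1^2-p^2)(r_0^2+\omega^2p^2)Q}
{(r^2+\omega^2p_1^2)^2P-\omega^2(p_1^2-p^2)^2Q},
\end{align*}
and, up to conjugation, $\psi$ is a constant multiple of
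$(p-p_1)(r-i\omega p_1)/(r+i\omega p)$.

After the factor $p-p_1$ is cancelled, $X/A$ and $w$ are analytic near the
horizon. Choose $c_0$ and $c_1$ so that $\nu=f=0$ at $A=B=0$, and choose
$c_2$ so that the Gram determinant equals $AB$. The metric then has the form
(\ref{metric}). Clearly $\psi=0$ on the axis and $w=0$ on the horizon, and
the other conditions in (\ref{reg}) follow from (\ref{nueq}). The
acceleration horizon is therefore regular.

\subsection{The data at infinity}

On the horizon, $1/A$ is an analytic coordinate at $p=p_0$. The function
$e^{2f_0}$ is a positive multiple of $P_2(p)/\varrho^2$, so $f_0$ and
$\psi_0$ are analytic there. It remains to exclude a term in $\log A$ from
$Y_0$. With $\varrho_1^2=r_0^2+\omega^2p_1^2$, equation (\ref{ThetaAB}) gives
on the horizon
$$\Theta_A={\rm const}\times\omega\left[\frac{2r_0\varrho_1^2\,P(p)}{\varrho^4}
+\frac{Q'(r_0)\,(p_1^2-p^2)}{\varrho^2}\right].$$
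The derivative of the bracket at $p=p_0$ is
$2\varrho_1^2\varrho^{-4}\,[\,r_0P'(p_0)-p_0Q'(r_0)\,]$. This vanishes,
because $Q=-\alpha^2r^4P(y)$ implies $Q'(r_0)=\alpha r_0^2P'(p_0)$. Hence
$\Theta_A-c$ is of order $A^{-2}$ for some constant $c$. So is
${\rm Im}(\bar\psi_0\psi_{0,A})$, and it follows that $Y_0-cA$ is analytic at
infinity.

Thus (\ref{inf}) holds, and all four parts of the theorem apply, for any
charges and any NUT parameter. The constant $c$ is proportional to
$\omega(p_0^2-p_1^2)$, and so to $al$.

\section{Conclusion}

The extension of an accelerating black hole to a space-time with two causally
separated sources does not depend on algebraic type or on an explicit metric.
It exists for every boost-rotation-symmetric Einstein--Maxwell field with a
regular acceleration horizon. Such fields are parametrised by the four real
functions contained in $f_0$, $Y_0$ and $\psi_0$. However large these are,
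the formula (\ref{mean}) continues the field through the whole region
$t^2\ge z^2$ without singularities.

When the data are regular at infinity, the future region is future causally
geodesically complete and has analytic null and timelike infinities. This
carries these parts of the theory of \cite{BS89} over to rotating and charged
sources, and proves the asymptotic expansions that were assumed in \cite{PP}.
It also strengthens the results of \cite{GP}, and includes the case of a
non-zero NUT parameter. In particular, neither a cosmic string nor a Misner
string disturbs the smoothness of the cone at $i^+$.

Analyticity at the horizon is a hypothesis of the general theorem, and has
been verified above for the type D family. No claim is made about the
interior of the stationary regions, which contain the sources, or about the
two polar directions at $u\le0$, where the sources and strings reach null
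infinity.

\end{document}
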